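# Charm and Bottom Fragmentation into $D^{*\pm}$ Mesons at Next-to-Next-to-Leading Order with Exact Dependence on $m_c/m_b$

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the next-to-next-to-leading-order matching of the five-flavor $\overline{\rm MS}$ fragmentation functions of $D^{*\pm}$ mesons with both the charm and bottom masses kept exactly. The known matching conditions remove one heavy quark at a time and neglect all powers of $r=m_c/m_b$. We show that they miss six two-loop kernels, and we obtain all six in closed form for arbitrary $r$. The moments of the bottom-quark fragmentation function receive a correction linear in $r$. The $b\to c$ kernel changes by more than its own size at small momentum fractions. The correction to charm-quark fragmentation, which links LEP data to photoproduction at HERA, obeys a bound that is uniform in the moment index and lies below $10^{-4}$.

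## 1 Introduction

Inclusive $D^{*\pm}$ production is measured in $e^+e^-$ annihilation and in $ep$ collisions, and the two reactions are connected by universal fragmentation functions (FF's). Binnewies, Kniehl, and Kramer [1] fitted these functions to LEP1 data at next-to-leading order (NLO) with five massless flavors, and predicted photoproduction at HERA with four. Later analyses included more data [2] and reached next-to-next-to-leading order (NNLO) [3].

Such a program has to cross the charm and bottom thresholds. The NLO matching conditions were found in Refs. [4,5]. At NNLO, the transitions into a heavy quark were computed in Refs. [6,7] and the light-quark transition in Ref. [8]. Very recently, Biello, Generet, and Niggetiedt [9] completed the NNLO matrix.

All these results refer to one massive flavor. For $D^{*\pm}$ mesons, they must be applied twice, first to bottom with massless charm and then to charm. This sequential procedure is the leading term of an expansion in $r=m_c/m_b\approx0.3$. For parton densities with light incoming partons, the two-mass terms at two loops are mere products, and a nontrivial dependence on $r$ starts at three loops [10]. In fragmentation, the heavy quark itself is observed, and such a dependence is present at two loops. To our knowledge, it has not been calculated.

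The purpose of this work is to calculate it in every channel. The result is Eq. (2) with the kernels of Eq. (16). It extends the matching of Ref. [9] to all powers of $m_c/m_b$. We perform no new fit, and all numbers quoted are direct evaluations of our formulas.

We use established tools. Secondary massive quarks were treated by a dispersion integral over the gluon mass in Ref. [11] and by Mellin–Barnes integrals in Ref. [12]. The emission of an off-shell gluon by a heavy quark was studied in Refs. [13,14], where it leads to a linear nonperturbative correction. Observed quarks from the decay of an off-shell gluon were considered, for massless quarks, in Ref. [15].

In Sec. 2, we derive the six kernels and check them against published results. In Secs. 3 and 4, we work out their consequences for $e^+e^-$ annihilation and for photoproduction. Section 5 contains our conclusions.

## 2 $D^{*\pm}$ Fragmentation with Two Massive Flavors

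We write $a=\alpha_s^{(5)}(\mu)/(2\pi)$ and $\bar z=1-z$, use pole masses, and work in $4-2\epsilon$ dimensions. As in Ref. [9], we take the factorized form

$$D_i(x,\mu)=\sum_j d_{ij}\otimes\hat D_j \tag{1}$$

as our starting point. Here $i$ is a parton of the five-flavor theory, and $j$ is a parton of the three-flavor theory or an on-shell heavy quark. The inputs $\hat D_j$ are nonperturbative, and $\hat D_b$ includes the weak decay. The kernels $d_{ij}$ are the Collins–Soper functions [16] with partonic final states, renormalized as $d=Z^{(5)}\otimes d^{\rm bare}\otimes(Z^{(3)})^{-1}$.

Let $M^{(n)}(m)$ be the single-mass matrix of Ref. [9] with $n$ massless flavors. We define $\Delta$ by

$$d=M^{(4)}(m_b)\otimes M^{(3)}(m_c)+a^2\Delta+O(a^3), \tag{2}$$

where $M^{(3)}$ acts as the identity on bottom quarks. In the product, the four-flavor counterterms cancel, and the remaining ones are those of $d$. The bare functions agree at $O(a)$. Therefore $\Delta$ equals the difference of the bare two-loop functions, provided that this difference is finite, as we shall find. It is then independent of $\mu$.

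Only diagrams containing both heavy flavors contribute. At $O(a^2)$, the two quark lines can only be joined through a gluon propagator, so two building blocks suffice.

The first is the emission of a gluon with momentum $k$, virtuality $s$, light-cone fraction $y$, and relative transverse momentum $q$ by a quark of mass $m$ and final momentum $p$. Including the Wilson line along $n$, the current is

$$J^\mu=\bar u(p)\left[\gamma^\mu\frac{\not p+\not k+m}{\mathcal D}-\frac{n^\mu}{n\cdot k}\right],\qquad \mathcal D=(p+k)^2-m^2=\frac{q^2+y^2m^2+\bar ys}{y\bar y}. \tag{3}$$

It satisfies $k\cdot J=0$. The emission probability is $aC_F\,dy\,dq^2\,\Sigma/(2y\bar y\mathcal D^2)$, where $\Sigma/\mathcal D^2$ is the squared current traced with $\not n/[4n\cdot(p+k)]$.

A transverse polarization $e$, with $n\cdot e=0$, gives $\Sigma=4(p\cdot e)^2+y\mathcal D-s$, and $\sum_e(p\cdot e)^2=q^2/y^2$. The longitudinal polarization $k/\sqrt s-\sqrt s\,n/(n\cdot k)$ gives $\Sigma=4\bar ys/y^2$. The probabilities are thus $aC_Ff_{T,L}\,dy$, with

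$$\begin{pmatrix}f_T\\ f_L\end{pmatrix}=\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\int_0^\infty\frac{dq^2\,(\mu^2/q^2)^\epsilon}{(q^2+y^2m^2+\bar ys)^2}\begin{pmatrix}2\bar yq^2/y+(1-\epsilon)y(q^2+y^2m^2)\\ 2\bar y^2s/y\end{pmatrix}. \tag{4}$$

With $t=y^2m^2/\bar y$ and $P=(1+\bar y^2)/y$, we have, up to $O(\epsilon)$,

$$f_T=P\left[\frac1\epsilon+\ln\frac{\mu^2}{\bar y(s+t)}-1\right]-\frac{ys}{s+t},\qquad f_L=\frac{2\bar y}{y}\,\frac{s}{s+t}. \tag{5}$$

The second building block is the decay of the gluon into a pair of mass $m$. Let the quark have momentum $l$ and carry the fraction $\zeta$, and put $w=\zeta\bar\zeta$. The trace is $2s[1-4(l\cdot e)^2/s]$, and the relative transverse momentum obeys $l_T^2=ws-m^2$. The probability is $aT_F\phi_{T,L}\,d\zeta\,ds/s$, with

$$\phi_T=\Theta(ws-m^2)\left(1-2w+\frac{2m^2}{s}\right),\qquad \phi_L=\Theta(ws-m^2)\,4w \tag{6}$$

at $\epsilon=0$. For $\epsilon\neq0$, the last bracket in $\phi_T$ becomes $1-2l_T^2/[(1-\epsilon)s]$, and both functions acquire the factor $e^{\epsilon\gamma_E}(\mu^2/l_T^2)^\epsilon/\Gamma(1-\epsilon)$. Different polarizations do not interfere after the azimuthal integration of $l_T$.

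Either polarization gives the same spectral function $\rho=\int d\zeta\,\phi$. A quark loop multiplies the gluon propagator by $1/(1+aT_F\Pi_m)$, where

$$\Pi_m(k^2)=\int_0^\infty\frac{ds\,\rho(s)}{s-k^2-i0}. \tag{7}$$

We abbreviate $\langle X\rangle=\int_0^\infty X\,ds/s$, so that $\Pi_m(0)=\langle\rho\rangle$. Superscripts $c,b,0$ indicate the mass, an asterisk denotes the value at $s=0$, and $f=f_T+f_L$. The dot product is $\phi\cdot f=\sum_{T,L}\int_z^1(dy/y)\,\phi f$ with $\zeta=z/y$.

Table 1 lists all bare terms that involve both flavors. The sequential entries have three sources:

- the two-loop part of $M^{(4)}$, with massless charm;
- products of one-loop kernels;
- the factor $1-aT_F\Pi_b(0)$, which converts the bare coupling in $M^{(3)}$.

**Table 1.** Bare two-flavor terms. The color factor is $C_FT_F$ for initial quarks and $T_F^2$ for initial gluons. In the first two rows, $y=\bar z>0$.

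| Channel | Exact | Sequential |
|---|---|---|
| $c\to c$ | $\langle\rho^bf^c\rangle-\langle\rho^b\rangle f^c_*$ | $\langle\rho^bf^0\rangle-\langle\rho^b\rangle f^c_*$ |
| $b\to b$ | $\langle\rho^cf^b\rangle-\langle\rho^c\rangle f^b_*$ | $\langle\rho^0f^b\rangle$ |
| $c\to b$ | $\langle\phi^b\cdot f^c\rangle$ | $\langle\phi^b\cdot f^0\rangle$ |
| $b\to c$ | $\langle\phi^c\cdot f^b\rangle$ | $\langle\phi^0\cdot f^b\rangle+\langle\phi^c\rangle\cdot f^b_*$ |
| $g\to c$ | $-2\langle\phi^c_T\,{\rm Re}\,\Pi_b\rangle$ | $-2\langle\phi^0_T\,{\rm Re}\,\Pi_b\rangle-2\Pi_b(0)\langle\phi^c_T\rangle$ |
| $g\to b$ | $-2\langle\phi^b_T\,{\rm Re}\,\Pi_c\rangle$ | $-2\langle\phi^b_T\,{\rm Re}\,\Pi_0\rangle$ |
| $c\to g$ | $-\Pi_b(0)f^c_*$ | the same |
| $b\to g$ | $-\Pi_c(0)f^b_*$ | the same |
| $g\to g$ | $2\Pi_c(0)\Pi_b(0)\,\delta(1-z)$ | the same |

The last three channels need no correction. In the others, we subtract the columns and use that the scaleless integrals $\langle\rho^0\rangle$ and $\langle\phi^0\rangle$ vanish. Omitting the color factors, we obtain

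$$\begin{aligned}
cc&:\ \langle\rho^b(f^c-f^0)\rangle, & bb&:\ \langle(\rho^c-\rho^0)(f^b-f^b_*)\rangle,\\
cb&:\ \langle\phi^b\cdot(f^c-f^0)\rangle, & bc&:\ \langle(\phi^c-\phi^0)\cdot(f^b-f^b_*)\rangle,\\
gc&:\ -2\langle(\phi^c_T-\phi^0_T)\,{\rm Re}[\Pi_b-\Pi_b(0)]\rangle, & gb&:\ -2\langle\phi^b_T\,{\rm Re}[\Pi_c-\Pi_0]\rangle.
\end{aligned} \tag{8}$$

The poles in $\epsilon$ cancel inside each difference. Up to logarithms, every expression in angular brackets vanishes like a power of $s$ at both ends, and the $y$ integrals have only logarithmic endpoint singularities. We may therefore set $\epsilon=0$.

The purely virtual terms in $cc$ and $bb$ are proportional to $\delta(1-z)$. As in Refs. [6,9], they follow from flavor conservation, $\int dz\,(d_{QQ}-d_{Q\bar Q})=1$, which holds for both the exact and the sequential kernels. Since $Q\to\bar Q$ has no two-mass term, $\Delta_{cc}$ and $\Delta_{bb}$ are plus distributions.

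Four of the six integrals reduce to the functions

$$V(\tau)=\Pi_m(0)-\Pi_m(-\tau m^2)=4\int_0^1dx\,x\bar x\ln(1+\tau x\bar x),$$

$$W(\tau)=\int_0^\tau\frac{d\tau'}{\tau'}V(\tau'),\qquad U(\tau)=\int_1^\infty\frac{d\lambda}{\lambda^2}V(\lambda\tau).$$

Putting $\tau=4\sinh^2(\theta/2)$ and $v=\coth(\theta/2)$, we have

$$\begin{aligned}
V&=\frac23\left[\Big(1-\frac2\tau\Big)v\theta-\frac53+\frac4\tau\right], & V^\infty&=\frac23\ln\tau-\frac{10}9,\\
W&=\frac{\theta^2}3-\frac29\Big(5-\frac4\tau\Big)v\theta-\frac{16}{9\tau}+\frac{56}{27}, & W^\infty&=\frac13\ln^2\tau-\frac{10}9\ln\tau+\frac{56}{27},\\
U&=\frac2{15}\left[\Big(\tau+3-\frac4\tau\Big)v\theta-\tau\ln\tau-\frac{16}3+\frac8\tau\right], & U^\infty&=\frac23\ln\tau-\frac49 .
\end{aligned} \tag{9}$$

The last two lines can be verified from $\tau W'=V$ and $\tau U'=U-V$. The superscript $\infty$ denotes the terms that survive at large argument. For any such function, we write $\tilde F=F-F^\infty$. Negative $\tau$ is understood as $\tau-i0$.

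For the $cc$ channel, Eq. (5) gives

$$f^c-f^0=-P\ln\Big(1+\frac ts\Big)-\Big(\frac{2\bar y}y-y\Big)\frac t{s+t}.$$

Integration with $\rho^b$ turns the logarithm into $W$ and the fraction into $V$. For the $gc$ channel, $\phi^c_T-\phi^0_T$ equals $-(1-2w)$ below $s=m_c^2/w$ and $2m_c^2/s$ above, and the two regions give $W$ and $U$. The results are the values at $\kappa=r^2$ of

$$X_1(z;\kappa)=-\frac{2z}{\bar z}(W+V)-\bar z(W-V),\qquad\tau=\frac{\kappa\bar z^2}z, \tag{10}$$

$$X_3(z;\kappa)=2\,{\rm Re}\,[2wU-(1-2w)W],\qquad\tau=-\frac\kappa w,\quad w=z\bar z. \tag{11}$$

For $bb$ and $gb$, we use $\Pi_c(k^2)-\Pi_0(k^2)=-\tilde V(-k^2/m_c^2)$. It implies

$$\Big\langle(\rho^c-\rho^0)\frac s{s+t}\Big\rangle=-\tilde V,\qquad\Big\langle(\rho^c-\rho^0)\ln\Big(1+\frac st\Big)\Big\rangle=\tilde W,$$

at $\tau=t/m_c^2$. The second relation follows from the first by differentiating with respect to $t$ and noting that both sides vanish at $t=\infty$. Hence these channels are given by $\tilde X_1$ and $\tilde X_3$ at $\kappa=r^{-2}$.

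For the flavor-changing channels, let $\kappa$ be the squared ratio of the parent's mass to that of the observed quark. With $\omega=\pi/\sin\pi u$ and $\int_u=\int du/(2\pi i)$ along a vertical line in $0<{\rm Re}\,u<1$, we use

$$\ln(1+x)=\int_u\frac\omega u\,x^u,\qquad\frac x{1+x}=\int_u\omega\,x^u .$$

The $s$ integrals are

$$\langle\phi_T(t/s)^u\rangle=\frac{\xi^u}u\Big(1-\frac{2w}{1+u}\Big),\qquad\langle\phi_L(t/s)^u\rangle=\frac{4w\,\xi^u}u,\qquad\xi=\kappa z\,\frac{y-z}{1-y}.$$

With $h=\bar y/y^2$, the $cb$ integral becomes

$$X_2=\int_u\frac\omega u\int_z^1dy\,\xi^u\left[\Big(1-\frac{2w}{1+u}\Big)\frac{u-1-2h}u-8wh\right]. \tag{12}$$

The substitution $y=(x+z)/(x+1)$ reduces the $y$ integrals to Beta functions:

$$\int_z^1dy\,\xi^u\begin{pmatrix}1\\ h\\ w\\ wh\end{pmatrix}=\omega\,(\kappa z)^u\begin{pmatrix}u\bar z\\ z^u(1+u\bar z/z)-1\\ z-z^{u+1}(1+u\bar z)\\ \bar z^3z^{u-1}u(1-u^2)/6\end{pmatrix}.$$

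Putting $x_1=\kappa z$ and $x_2=\kappa z^2$, we find

$$X_2=\int_u\frac{\omega^2}u\,(\alpha\,x_1^u+\gamma\,x_2^u), \tag{13}$$

$$\alpha=\bar z(u-1)+\frac{2(1+z)}u-\frac{4z}{1+u},$$

$$\gamma=-\frac{2(1+z)}u+\frac{4z^2}{1+u}-\frac{2\bar z^2(1+z)}z+\frac{2\bar z^3}{3z}(1-3u+2u^3).$$

The integrals $H_k(x)=\int_u\omega^2u^{-k}x^u$ and $G(x)=\int_u\omega^2x^u/[u(1+u)]$ follow by summing the double poles at positive integers:

$$\begin{aligned}
H_{-2}&=\frac{x(x+1)\ln x}{(x-1)^3}-\frac{2x}{(x-1)^2}, & H_{-2}^\infty&=0,\\
H_0&=\frac{x\ln x}{x-1}, & H_0^\infty&=\ln x,\\
H_1&=\frac{\pi^2}6-{\rm Li}_2(1-x), & H_1^\infty&=\frac12\ln^2x+\frac{\pi^2}3,\\
H_2&=2\,{\rm Li}_3(x)-\ln x\,{\rm Li}_2(x), & H_2^\infty&=\frac16\ln^3x+\frac{\pi^2}3\ln x,\\
G&=\Big(1-\frac1x\Big)H_1-\ln x+1, & G^\infty&=H_1^\infty-\ln x+1 .
\end{aligned} \tag{14}$$

The right column contains the residues at $u=0$. The substitution $u\to-u$ shows that $\tilde H_k(x)=(-1)^kH_k(1/x)$, which also supplies $H_2$ for $x>1$. Thus

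$$\begin{aligned}
X_2(z;\kappa)={}&\bar z\,[H_0(x_1)-H_1(x_1)]+2(1+z)[H_2(x_1)-H_2(x_2)]-4z\,G(x_1)+4z^2G(x_2)\\
&-\frac{2\bar z^2}{3z}\Big\{2(1+2z)H_1(x_2)+\bar z\,[3H_0(x_2)-2H_{-2}(x_2)]\Big\}.
\end{aligned} \tag{15}$$

In the $bc$ channel, $f^b-f^b_*$ has the same Mellin–Barnes integrand as $f^b-f^0$, with the contour in $-1<{\rm Re}\,u<0$. In this strip, the $s$ integrals with $\phi^c-\phi^0$ converge and give the same expressions as above. The result is Eq. (13) with the contour to the left of $u=0$, which is $\tilde X_2$.

Collecting everything, we arrive at our main result:

$$\boxed{\begin{aligned}
\Delta_{cc}&=C_FT_F\,[X_1(z;r^2)]_+, & \Delta_{bb}&=C_FT_F\,[\tilde X_1(z;r^{-2})]_+,\\
\Delta_{cb}&=C_FT_F\,X_2(z;r^2), & \Delta_{bc}&=C_FT_F\,\tilde X_2(z;r^{-2}),\\
\Delta_{gc}&=T_F^2\,X_3(z;r^2), & \Delta_{gb}&=T_F^2\,\tilde X_3(z;r^{-2}).
\end{aligned}} \tag{16}$$

The four off-diagonal kernels are the same for an observed antiquark. Initial antiquarks follow by charge conjugation, and all other entries of $\Delta$ vanish. No expansion in $r$ was made.

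We have checked Eq. (16) in three ways.

*Equal masses.* At $r=1$, $\Delta_{gb}$ must be the difference between a loop of the fragmenting flavor and a massless loop. Here ${\rm Re}(v\theta)=(1-2z)\ln(\bar z/z)$ and ${\rm Re}\,\theta^2=\ln^2(\bar z/z)-\pi^2$, so that

$$\begin{aligned}
\tilde X_3(z;1)={}&\frac83(1-2w)\ln z\ln\bar z+\frac{16}{45}w(8w-13)\\
&+\frac4{45}\Big[(19-12w-16w^2)(1-2z)\ln\frac{\bar z}z+(19-20w)\ln w\Big].
\end{aligned} \tag{17}$$

This agrees term by term with $F_g^{(T_R^2)}-F_g^{(T_R^2n_l)}$ from Eqs. (22) and (23) of Ref. [7].

*Mass logarithms.* Let $C_FT_FF_q$ be the two-loop kernel for a light quark to produce a charm quark, given in Eq. (55) of Ref. [6]. By Table 1, the exact $b\to c$ kernel is $C_FT_F[F_q+X_2(z;r^{-2})]$, and the sequential one is $C_FT_F[F_q+X_2^\infty(z;r^{-2})]$. The latter may depend on $m_c$ only through the chain $b\to g\to c$, which is linear in $\ln m_c^2$.

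Indeed, the coefficient of $\ln^2\kappa$ in $X_2^\infty$ is $-(1+z)\ln z-\bar z(4+7z+4z^2)/(6z)$, and it cancels the double logarithm of $F_q$. At $\mu=m_b$, the coefficients of $\ln\kappa$ add up to

$$-2(1+z)\ln^2z-\Big(6+4z+\frac8{3z}\Big)\ln z-\bar z+\frac{38}9\Big(z^2-\frac1z\Big).$$

This is the convolution of the one-loop kernels $-P(y)(2\ln y+1)$ and $1-2\zeta\bar\zeta$, as required.

*Momentum conservation.* We write $\Delta(N)=\int_0^1dz\,z^{N-1}\Delta(z)$. From $V=\int_u(4\omega/u)B(2+u,2+u)\tau^u$, we obtain

$$[X_1]_+(N)=-\int_u\frac{4\omega}{u^2}B(2+u,2+u)\,\kappa^u\,I(N,u), \tag{18}$$

$$I(N,u)=\int_0^1dz\,(z^{N-1}-1)\Big(\frac{\bar z^2}z\Big)^u\Big[2(1+u)\frac z{\bar z}+(1-u)\bar z\Big].$$

For the functions with a tilde, the contour lies in $-1/2<{\rm Re}\,u<0$. At $N=2$, Eq. (18) becomes

$$[X_1]_+(2)=\int_u\frac{\omega^2}u\,\kappa^u\chi(u),\qquad\chi=\frac{4(3u+4)(1-u^2)}{(2u+1)(2u+3)(u+2)(u+3)}. \tag{19}$$

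Direct integration of Eq. (13) gives $\int_0^1dz\,z\,(z^u\alpha+z^{2u}\gamma)=-\chi/2$. Hence

$$\Delta_{cc}(2)+2\Delta_{cb}(2)=0,\qquad\Delta_{bb}(2)+2\Delta_{bc}(2)=0.$$

For gluons,

$$X_3(2)=-16\int_u\frac{\pi\cot\pi u}{u^2}\,B(2+u,2+u)\,B(2-u,2-u)\,\kappa^u .$$

The coefficient of $\kappa^u$ is odd in $u$, so that $\Delta_{gc}(2)+\Delta_{gb}(2)=0$. All three momentum sum rules hold for every $r$.

## 3 $D^{*\pm}$ Production in $e^+e^-$ Annihilation

When $D^{*+}$ and $D^{*-}$ are summed, quarks and antiquarks have equal FF's. The moments of the spectra in $Z\to c\bar c$ and $Z\to b\bar b$ events then change in proportion to

$$\delta D_c=a^2(\Delta_{cc}\hat D_c+2\Delta_{cb}\hat D_b),\qquad\delta D_b=a^2(\Delta_{bb}\hat D_b+2\Delta_{bc}\hat D_c). \tag{20}$$

For numerical values, we take $m_c=1.5$ GeV and $m_b=5$ GeV, as in Ref. [1].

We first bound the charm kernels. For $\tau\ge0$, $V$ is concave, with $V(0)=0$ and $V'(0)=2/15$. Therefore $0\le V\le W\le2\tau/15$, and $X_1\le0$.

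The first term of Eq. (10) contributes at most $\int_0^1dz\,8\kappa\bar z/15=4\kappa/15$ to $\int dz\,|X_1|$. For the second term, we use

$$\bar z\,dz=\frac{\kappa\bar z^4}{1+z}\frac{|d\tau|}{\tau^2}\le\kappa\frac{|d\tau|}{\tau^2},\qquad\int_0^\infty\frac{d\tau}{\tau^2}(W-V)=-\Big[\frac W\tau\Big]_0^\infty=\frac2{15}.$$

Adding the two contributions gives $\int dz\,|X_1|\le2\kappa/5$. Both estimates become equalities at leading order in $\kappa$, so the constant cannot be lowered.

Moreover, $X_2\le0$, because Eq. (5) gives $f^c\le f^0$ for each polarization. Using the momentum sum rule, we conclude that, for every $r$,

$$0\le\Delta_{cc}(N)\le\tfrac25C_FT_Fr^2\quad(N\ge1),\qquad0\le-2\Delta_{cb}(N)\le\tfrac25C_FT_Fr^2\quad(N\ge2). \tag{21}$$

The bottom quark behaves differently. Closing the contour of Eq. (18) to the left, we first meet a pole at $u=-1/2$, where $I$ has the residue $-(N-1)/2$. At $u=-1$, we have $I=(N-1)(N+2)/2-2[S_1(N)-1]$, where $S_1$ is the harmonic sum. At fixed $N$, this yields

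$$\frac{\Delta_{bb}(N)}{C_FT_F}=-\pi^2(N-1)\,r+\big[2(N-1)(N+2)-8S_1(N)+8\big]r^2+O(r^3). \tag{22}$$

The sequential matching thus misses a term of first order in $r$. This term comes from $1-z\sim r$, since $\tilde X_1\approx8r^2z/\bar z$ at fixed $z$.

The linear term has a simple interpretation. At fixed $\overline{\rm MS}$ mass, a massive charm quark raises the bottom pole mass by $\delta m_b=a^2C_FT_F\pi^2m_c+O(m_c^2/m_b)$ [17]. The leading term of $a^2\Delta_{bb}(N)$ is therefore $-(N-1)\,\delta m_b/m_b$, which rescales $z$ by $1-\delta m_b/m_b$. It is the calculable counterpart of the linear power correction of Refs. [13,14].

For the mean momentum fraction, the poles of Eq. (19) give

$$\frac{\Delta_{bb}(2)}{C_FT_F}=-\pi^2r+4r^2+\frac{5\pi^2}9r^3-\Big[8\Big(\ln r+\frac13\Big)^2+\frac{14+4\pi^2}3\Big]r^4+O(r^6\ln^2r). \tag{23}$$

At $r=0.3$, this is about $-2.6$. At fixed $\hat D_b$, the $b\to b$ kernel thus lowers the mean momentum fraction by $0.2\%$ for $\alpha_s=0.22$ and by $0.4\%$ for $\alpha_s=0.3$. A free fit of $\hat D_b$ absorbs this shift. It must be kept when the charm and bottom inputs are related to each other, for example by heavy-quark symmetry.

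The largest relative change occurs in the $b\to c$ kernel. Equation (15) depends on $z^2/r^2$, so the expansion in $r$ fails for $z\lesssim r$. For $z\to0$, $X_2$ vanishes, and the exact kernel approaches the light-quark kernel $F_q$. The sequential kernel instead contains

$$X_2^\infty\simeq-\frac2{3z}\ln^2\frac{z^2}{r^2}, \tag{24}$$

a spurious double logarithm that $\Delta_{bc}$ removes.

At $z=0.1$, $r=0.3$, and $\mu=m_b$, we have $F_q\approx10.8$, $X_2\approx-4.2$, and $X_2^\infty\approx-25.5$. In units of $a^2C_FT_F$, the exact kernel is about $+6.5$, whereas the sequential one is about $-15$ and has the wrong sign. This channel is only a small part of the $b\bar b$ sample, which is dominated by weak decays.

## 4 $D^{*\pm}$ Production in Low-$Q^2$ $ep$ Collisions

The photoproduction cross section in Ref. [1] comes mainly from charm fragmentation. Using LEP data to predict it requires taking $D_c$ across the bottom threshold, and Eq. (16) controls the mass-ratio corrections to this step.

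Since $\Delta$ is already of second order, it is folded with leading-order cross sections. Let $d\sigma_c/dp_T$ be the spectrum of massless charm partons in a given rapidity interval, summed over direct and resolved photons at fixed factorization scale. Let $\sigma_j(z)$ be the $D^{*\pm}$ cross section in a given $p_T$ bin that results from rescaling the parton momentum by $z$ and then applying $\hat D_j$. The charm-initiated cross section changes by

$$\delta\sigma=a^2C_FT_F\int_0^1dz\,\Big\{X_1(z;r^2)\,[\sigma_c(z)-\sigma_c(1)]+2X_2(z;r^2)\,\sigma_b(z)\Big\}. \tag{25}$$

We assume only that $\hat D_c,\hat D_b\ge0$ and that $p_T^2\,d\sigma_c/dp_T$ does not increase over the range of $p_T$ that contributes. The rescaled spectrum is then at most $z$ times the original one, so that $0\le\sigma_j(z)\le z\,\sigma_j(1)$.

The first term of Eq. (25) is nonnegative and is bounded through $\int dz\,|X_1|$. The second is nonpositive and is bounded through the second moment of $X_2$. The estimates of Sec. 3 give

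$$-\tfrac25C_FT_F\,a^2r^2\,\sigma_b(1)\ \le\ \delta\sigma\ \le\ \tfrac25C_FT_F\,a^2r^2\,\sigma_c(1). \tag{26}$$

For $r=0.3$ and $\alpha_s\le0.3$, the common coefficient is below $6\times10^{-5}$. The bound holds in every such bin, for any nonnegative parton densities and input FF's that meet these assumptions.

Bottom- and gluon-initiated contributions follow from Eq. (16) by the same folding, but are not covered by Eq. (26). Corrections of order $m_{c,b}^2/p_T^2$ belong to the hard cross sections and are not included.

## 5 Conclusions

We have obtained the complete NNLO matching of fragmentation functions for two massive flavors with an arbitrary mass ratio. It consists of the product of the single-mass matrices of Ref. [9] and the six scale-independent kernels of Eq. (16). The kernels reproduce the known equal-mass result in the gluon channel, have the required mass logarithms in the $b\to c$ channel, and conserve momentum exactly.

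They also determine where sequential matching can be trusted. For charm-initiated production, its error at this order is bounded by Eqs. (21) and (26) and is negligible at HERA. For bottom quarks, it misses a term linear in $m_c/m_b$, and it fails for the $b\to c$ transition at $z\lesssim m_c/m_b$. Both defects are removed by adding $a^2\Delta$ at the matching scale, with no change to the evolution or the hard cross sections. A refit of the $D^{*\pm}$ data with these kernels remains to be done.
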